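\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Counting closed geodesics in strata with empty squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eskin, Mirzakhani and Rafi proved that a component of a stratum of quadratic
differentials contains asymptotically $e^{hR}/hR$ closed geodesics of length at
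most $R$. They also bounded the number of closed geodesics, and of lattice
points, whose trajectories linger in the thin part. We give a short proof of
these theorems. A geodesic is encoded by the normal coordinates of successive
$L^\infty$ Delaunay triangulations, and the twisting in a cylinder is recorded
once per excursion. Counting the codes replaces the random walk and the Margulis
function of the original argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface with a finite set $P$ of marked points. Let
$\cC$ be a component of a stratum of unit area quadratic differentials on $S$,
with at most simple poles, all in $P$. Squares of abelian differentials are
allowed. Put $h=\frac12(1+\dim_{\mathbb R}\cC)$. A \emph{closed geodesic} is a
periodic orbit of the Teichm\"uller flow $g_t$ on $\cC$, and $N(\cC,R)$ is the
number of those of length at most $R$. The four theorems below are due to Eskin,
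Mirzakhani and Rafi \cite{EMR}. Our purpose is to prove them more simply.

\begin{theorem}\label{T:compact}
For every $\delta>0$ there are a compact set $\cK\subset\cC$ and $R_0$ such
that, for $R>R_0$ and $0\le\theta\le1$, at most $e^{(h-\theta+\delta)R}$ closed
geodesics of length at most $R$ spend a fraction $\theta$ or more of their time
outside $\cK$.
\end{theorem}

\begin{theorem}\label{T:asymp}
$N(\cC,R)\sim e^{hR}/hR$ as $R\to\infty$.
\end{theorem}

\subsection*{Several short saddle connections}
The exponent drops further when several independent saddle connections are short
in a conformal sense.

\begin{definition}\label{D:short}
For a differential $q$ on a Riemann surface $X$, let $\Omega_q(\epsilon)$ be the
set of saddle connections $\omega$ of one of two kinds:
\begin{itemize}
\item $\omega$ lies on a flat geodesic representative of a simple closed curve
$\alpha$ with $\Ext_X(\alpha)\le\epsilon$;
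\item $\omega$ has distinct endpoints and a regular neighborhood of radius
$e^{1/\epsilon}|\omega|$ which is a disc with no marked points, except possibly
these endpoints.
\end{itemize}
Saddle connections are \emph{independent} if their periods are linearly
independent functions on the stratum. We call $q$ \emph{$(j,\epsilon)$--thin} if
$\Omega_q(\epsilon)$ contains $j$ independent saddle connections.
\end{definition}

\begin{theorem}\label{T:j}
For every $\delta>0$ there are $\epsilon>0$ and $R_0$ such that, for $R>R_0$,
$j\ge1$ and $0\le\theta\le1$, at most $e^{(h-j\theta+\delta)R}$ closed geodesics
of length at most $R$ are $(j,\epsilon)$--thin for a fraction $\theta$ or more
of their time.
\end{theorem}

\begin{remark}
In \cite{EMR} the $j$ saddle connections are required to be disjoint and
homologically independent. We do not need disjointness. For squares of abelian
differentials the two notions of independence agree. In other strata, homology
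has to mean the anti-invariant homology of the orientation cover, as it does
here. Indeed, on a sphere with four poles, where $h=2$, the two saddle
connections bounding a cylinder have the same period but are independent in the
relative homology of the sphere. If $\alpha$ and $\beta$ cross twice, the
products $D_\alpha^nD_\beta^{-1}$ of Dehn twists give on the order of $e^R$
closed geodesics of length at most $R$ along which $\alpha$ is short for all but
a bounded time. So this configuration cannot count as $j=2$.
\end{remark}

\subsection*{Lattice points}
Let $\mathcal T(S)$ and $\Gamma(S)$ be the Teichm\"uller space and the mapping
class group of $(S,P)$. Fix $r_0>0$ and a small $\epsilon_0>0$. Let $\cS_X$ be
the multicurve of all $\alpha$ with $\Ext_X(\alpha)\le\epsilon_0$, and put
$G(X)=1+\prod_{\alpha\in\cS_X}\Ext_X(\alpha)^{-1/2}$. Let
$N_{j,\epsilon,\theta}(X,Y,R)$ count the points $Z\in\Gamma(S)\cdot Y$ within
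distance $R$ of $X$ for which some geodesic segment in the stratum starts within
$r_0$ of $X$, ends within $r_0$ of $Z$, and is $(j,\epsilon)$--thin for a
fraction $\theta$ or more of its time.

\begin{theorem}\label{T:lattice}
For every $\delta>0$ there are $\epsilon>0$ and $R_0$ such that, for $R>R_0$,
$j\ge1$, $0\le\theta\le1$ and all $X,Y\in\mathcal T(S)$,
\[
N_{j,\epsilon,\theta}(X,Y,R)\le G(X)\,G(Y)\,e^{(h-j\theta+\delta)R}.
\]
\end{theorem}

\subsection{Notes on the proof}
\subsubsection*{1} We keep one central idea of \cite{EMR}. A triangulation at
time $\tau$ is determined by its intersection numbers with a triangulation at
time $0$. These numbers have size about $e^\tau$ and nearly satisfy linear
relations, and each short saddle connection adds a relation.

\subsubsection*{2} In \cite{EMR} the triangulations are built to fit the
thick-thin decomposition. We use triangulations whose edges lie in empty
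squares. The intersection bound then comes from comparing the areas of two
overlapping rectangles (Lemma~\ref{L:cross}).

\subsubsection*{3} Cylinders of large modulus are cut out. Each one removes a
free coordinate, and so saves a factor $e^\tau$, at every step that it survives.
When it disappears we record its total twisting, which costs exactly what was
saved. Crude bounds suffice at the steps where cylinders appear or disappear,
because a pigeonhole choice of $\tau$ makes their total cost small
(Lemma~\ref{L:scale}). The count therefore needs no net in moduli space, no
random walk and no Margulis function.

\subsubsection*{4} Theorem~\ref{T:asymp} follows by the method of Margulis
\cite{Mar}, which we carry out in \S\ref{S:closing}. With the norm of \cite{AGY}
in place of the Hodge norm, the closing lemma is linear algebra. The thick-thin
decomposition appears only in \S\ref{S:lattice}, to translate the count into
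Theorem~\ref{T:lattice}. Nothing else depends on that subsection, and no result
of \cite{EMR} is used anywhere.

\subsection{Further remarks and references}
\subsubsection*{1} Exponential bounds for $N(\cC,R)$ go back to Veech \cite{Ve}.
Bufetov \cite{Bu} found the growth rate on spaces of zippered rectangles, and
Eskin and Mirzakhani \cite{EM} obtained the asymptotics for the whole moduli
space. Hamenst\"adt \cite{H2} showed that, outside a few small strata, the
exponent $h-1$ in the case $\theta=1$ of Theorem~\ref{T:compact} cannot be
lowered.

\subsubsection*{2} Proposition~\ref{P:equi} is Hamenst\"adt's equidistribution
theorem \cite{H1}, proved there with train tracks and the curve graph. As in
\cite{H1}, we first show that limit measures are absolutely continuous.

\subsubsection*{3} Delaunay triangulations by squares were introduced by
Gu\'eritaud \cite{Gu} to describe Agol's veering triangulations \cite{Ag}. For
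their use along the Teichm\"uller flow see \cite{Fr,BDGGS}. The way in which
empty rectangles cross is familiar from that theory \cite{MT}. The principle
that long Delaunay edges cross cylinders is due to Masur and Smillie \cite{MS}.

\subsection{Constants and notation}
We fix a threshold $M_0\ge10$ for the moduli of cylinders; \S\ref{S:lattice}
asks that it be large in terms of $r_0$ and $\epsilon_0$. The constants in
$A\lesssim B$ and $A=O(B)$ depend only on the stratum, $M_0$, $r_0$ and
$\epsilon_0$. The symbol $C_\delta$ denotes a constant that also depends on
$\delta$ and may change from line to line.

\section{Quadratic differentials and the Teichm\"uller flow}

\subsection{Flat surfaces}
Let $\Sigma$ consist of $P$ and the zeros of $q$. A \emph{segment} is a straight
path whose interior avoids $\Sigma$. We write $|\cdot|$ for flat length and
$i(\cdot,\cdot)$ for the number of transverse interior crossings. If $P\subset
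P'\subset\Sigma$, the completed universal cover of $S\setminus P'$ is CAT(0),
and geodesic representatives are taken there. The surfaces $q_t=g_tq$ are
identified by the affine maps between them.

We call $q$ \emph{generic} if it has no horizontal or vertical saddle
connection. A closed geodesic of length $\ell$ consists of generic points and
satisfies $q_\ell=\phi q_0$ for a pseudo-Anosov mapping class $\phi$ of
$(S,\Sigma)$. It is determined by $\phi$, since the invariant foliations of
$\phi$ are unique \cite{FM}.

A \emph{cellulation} is a system of disjoint arcs with ends in $\Sigma$ that
cuts $S$ into polygons with at least three sides. Up to homeomorphism there are
$O(1)$ cellulations, and each has $O(1)$ symmetries. Homeomorphisms always
preserve orientation and fix the points of $P$.

\subsection{Period coordinates}
Let $V$ be the anti-invariant part of $H^1(\hat S,\hat\Sigma;\mathbb R)$, where
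$\hat S$ is the orientation double cover. Then $\dim V=h$. The real and
imaginary periods $(x,y)\in V\times V$, defined up to a common sign, are local
coordinates. The area is a bilinear form $\langle x,y\rangle$, and
$g_t(x,y)=(e^tx,e^{-t}y)$.

A saddle connection $\omega$ defines a nonzero linear form $[\omega]$ on $V$.
For generic $q$ we fix its sign by orienting $\omega$ to the right. Independence
in Definition~\ref{D:short} is linear independence of these forms. If $T$ is a
triangulation by saddle connections, the forms $[a]$, $a\in T$, identify $V$
with the subspace of $\mathbb R^T$ cut out by one relation $[a_1]+[a_2]=[a_3]$
for each triangle, where $a_3$ is the widest side.

\subsection{Ergodic theory}
The following results are used only in \S\ref{S:closing}.

\begin{theorem}[Masur \cite{Mas}, Veech \cite{Ve}]\label{T:mix}
The flow on $\cC$ preserves a probability measure $\mu$ with a smooth positive
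density in period coordinates, and is mixing for $\mu$.
\end{theorem}

For $v\in V$ put $\|v\|_q=\sup_\omega|[\omega](v)|/|\omega|$, the supremum being
over the saddle connections of $q$. This is a norm, and it depends continuously
on $q$ \cite[\S2.2.2]{AGY}. Since $g_t$ changes lengths by a factor of at most
$e^{|t|}$,
\begin{equation}\label{E:mono}
e^{-t}\|v\|_{g_tq}\quad\text{and}\quad e^{-t}\|v\|_{g_{-t}q}
\quad\text{are nonincreasing in }t.
\end{equation}

\begin{theorem}[Veech \cite{Ve}; see also Forni \cite{Fo}]\label{T:hyp}
For $\mu$--almost every $q=(x,y)$, as $t\to\infty$ the first function in
\eqref{E:mono} tends to $0$ if $\langle x,v\rangle=0$, and the second tends to
$0$ if $\langle v,y\rangle=0$.
\end{theorem}

This is the simplicity of the top Lyapunov exponent on $V$. The choice of norm
is immaterial, because by \eqref{E:mono} it suffices to look at returns to a
compact set.

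\subsection{Cylinders}
Cylinders are maximal flat cylinders with no point of $\Sigma$ in their
interior. A cylinder $F$ has a circumference $w$, a height $H$ and a modulus
$M_F=H/w$. It is \emph{deep} if $M_F\ge M_0$. If two cylinders cross, then
$w\ge H'$ and $w'\ge H$. So deep cylinders have disjoint interiors, and there
are $O(1)$ of them.

Fix a point of $\Sigma$ on each boundary component of $F$. The saddle
connections in $F$ joining these two points form one orbit of the Dehn twist
$D_F$. Let $\beta_F(t)$ be a shortest one on $q_t$.

Suppose $q$ is generic, and let the core of $F$ have slope $\pm1$ at time $t_*$.
A direct computation (compare \cite[\S3]{Ra}) gives
$M_F(t)=M_F(t_*)/\cosh2(t-t_*)$, and shows that the perpendicular to the core at
time $t$ winds $M_F(t_*)\tanh2(t-t_*)$ times relative to the one at time $t_*$.
Thus $\log M_F$ is $2$--Lipschitz, and $F$ is deep on a bounded, possibly empty,
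interval of times $I_F$. The winding has derivative $2M_F(t)/\cosh2(t-t_*)$.
Hence, for $s\le t$ in $I_F$,
\begin{equation}\label{E:twist}
\beta_F(t)=D_F^{\,n}\beta_F(s)\qquad\text{with}\qquad
|n|\lesssim\max_{[s,t]}M_F\le e^{t-s}\sqrt{M_F(s)M_F(t)}.
\end{equation}

\subsection{Delaunay triangulations}
An \emph{empty square} is a map from a closed square with horizontal and
vertical sides to $S$ which, on the interior, is a local isometry into
$S\setminus\Sigma$ of the form $z\mapsto\pm z+c$. Its \emph{multiplicity} is the
largest number of interior points with the same image.

\begin{theorem}[Gu\'eritaud {\cite[Proposition 2.1]{Gu}}]
A generic $q$ has a triangulation by saddle connections in which every edge lies
in an empty square.
\end{theorem}

Gu\'eritaud works with pseudo-Anosov surfaces but uses only genericity; see also
\cite[Appendix A]{Fr}. We call such a triangulation \emph{Delaunay}. By
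shrinking, each edge $a$ lies in an empty square $Q(a)$ whose side is the larger
of the width and the height of $a$. Let $\mult(a)$ be its multiplicity.

\section{Geometry of a flat surface}

\subsection{Isolated saddle connections}
We begin with a classical length--area estimate.

\begin{lemma}\label{L:area}
Suppose that every curve in a family has flat length at least $L$ and meets a
fixed connected union $\beta$ of segments of total length at most $r$. Then the
family has extremal length $\gtrsim\log(1+L/r)$.
\end{lemma}

\begin{proof}
Every point of a ball of radius $t$ is reached by a segment of length at most
$t$ from the center or from $\Sigma$. So the ball has area $\lesssim t^2$, and
the $t$--neighborhood of $\beta$ has area $\lesssim t(r+t)$. Multiply the flat
metric by $1/(r+\operatorname{dist}(\cdot,\beta))$ on the $L$--neighborhood of
$\beta$, and by $0$ elsewhere. Each curve now has length at least $\log(1+L/r)$,
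and the area is $\lesssim\log(1+L/r)$.
\end{proof}

\begin{definition}
A saddle connection $\omega$ is \emph{$K$--isolated} if no segment of length at
most $K|\omega|$ crosses it more than twice. Let $\rk_K(q)$ be the largest
number of independent $K$--isolated saddle connections on $q$.
\end{definition}

If $\omega$ is $Ke^{2\tau}$--isolated on $q$, it is $K$--isolated on $q_t$ for
$|t|\le\tau$. A $2$--isolated saddle connection does not cross a deep cylinder,
as one sees by running a segment along the core.

\begin{lemma}\label{L:isolated}
For every $K$ there are $\epsilon>0$ and a compact set $\cK\subset\cC$ such that
all elements of $\Omega_q(\epsilon)$ are $K$--isolated, and $\rk_K\ge1$ outside
$\cK$.
\end{lemma}

\begin{proof}
Let $P\subset P'\subset\Sigma$, and let $\alpha$ be a flat geodesic representing
a simple closed curve in $S\setminus P'$. Let $\omega\subset\alpha$ be a saddle
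connection that is not $K$--isolated. Then a segment $\sigma$ with
$|\sigma|\le K|\omega|$ crosses $\omega$ three times.

We claim that every simple curve $\alpha'$ in the class of $\alpha$ meets
$\alpha\cup\sigma$. If not, perturb $\alpha$ to a simple curve $\alpha_1$ that
misses $\alpha'$. These two curves bound an annulus in $S\setminus P'$. At the
middle crossing, $\sigma$ enters the annulus in one of its two directions, and
it must leave again through $\alpha_1$. So a lift of $\sigma$ crosses a single
lift of $\alpha$ twice, which is impossible in a CAT(0) space.

By the claim and Lemma~\ref{L:area}, with $L=|\alpha|$ and $r=(K+1)|\alpha|$,
the extremal length of $\alpha$ in $S\setminus P'$ is bounded below in terms of
$K$. Taking $P'=P$ settles the first kind of element of $\Omega_q(\epsilon)$.
For the second kind, add the endpoints of $\omega$ to $P$, let $\alpha$ be
$\omega$ traversed twice, and let $\alpha'$ run near the boundary of the disc.
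This contradicts the claim once $e^{1/\epsilon}>K$.

Finally take $P'=\Sigma$. If $\rk_K(q)=0$, the extremal lengths of all curves on
$X\setminus\Sigma$ are bounded below. By Mumford's criterion $(X,\Sigma)$ lies
in a compact subset of its moduli space. Over this subset, the unit area
differentials with the prescribed orders at $\Sigma$ form a compact set.
\end{proof}

\subsection{Delaunay edges}
Let $q$ be generic and let $T$ be a Delaunay triangulation. We will use the fact
that a chord of length $w$ divides a square into two pieces, one of which has
diameter at most $2w$.

\begin{lemma}\label{L:ends}
If a saddle connection $\omega$ crosses $a\in T$ at $p$, then $p$ is within
$2|\omega|$ of an end of $a$, measured along $a$. In particular $i(\omega,a)\le4$
if $\omega$ is $2$--isolated.
\end{lemma}

\begin{proof}
Since $Q(a)$ is empty, $\omega$ contains a full chord of $Q(a)$ through $p$. The
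chord separates the ends of $a$, so its small piece contains $p$ and one of the
ends.
\end{proof}

\begin{lemma}\label{L:cyl}
Let $a\in T$.
\begin{enumerate}
\item The edge $a$ meets the interiors of the deep cylinders in at most one
segment. If it crosses a deep cylinder of height $H$, then $|a|\le2H$.
\item Let $M(a)$ be the modulus of the deep cylinder crossed by $a$, or $M_0$ if
there is none. Then $\mult(a)\lesssim M(a)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The saddle connections bounding a cylinder $F$ have length at most $w$. A
segment of $a$ that crosses a deep $F$ has length at least $H>2w$. By
Lemma~\ref{L:ends}, the rest of $a$ consists of two tails of length at most
$2w$. If there were a second crossing, each of the two would lie in a tail of
the other. This gives $H'\le2w$ and $H\le2w'$, which is absurd.

Develop $F$ to a strip. Points of $\Sigma$ occur at intervals of at most $w$
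along its boundary, so each boundary line meets $Q(a)$ in a chord of length at
most $w$, if at all. The parts of $Q(a)$ outside the strip therefore have
diameter at most $2w$. Hence the side of $Q(a)$ is at most $H+4w$, and
$|a|\le2H$.

(2) Let $Q(a)$ have side $s$ and large multiplicity $m$. Among $m$ points with
the same image, at least half have the same derivative $\pm1$. Two of these
differ by a vector $u$ with $|u|\lesssim s/\sqrt m$. The map $Q(a)\to S$ is then
invariant under translation by $u$, wherever this makes sense. So the lines
parallel to $u$ that pass within $s/4$ of the center close up. They lie in a
cylinder with $w\le|u|$ and $H\ge s/2$, whose modulus is $\gtrsim\sqrt m$. As in
(1), the parts of $Q(a)$ outside the strip have diameter at most $2w<|a|$. So
$a$ crosses this cylinder.
\end{proof}

For a set $\cF$ of deep cylinders, let $T_\cF$ be the set of edges of $T$ that
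cross none of them. By Lemma~\ref{L:cyl}(1), a triangle that meets a deep core
meets only one, in a single arc. So the complement of $T_\cF$ consists of
triangles and of one annulus around each $F\in\cF$. Adding a crossing saddle
connection inside each $F\in\cF$ gives a cellulation.

\section{Intersection bounds between Delaunay triangulations}

Let $q$ be generic, let $\tau>0$, and let $T$ and $T'$ be Delaunay
triangulations of $q$ and $q_\tau$. Let $\cF$ be the set of cylinders that are
deep at both times, and put $c=|\cF|$. Let $\Lambda$ be the maximum of $M_0$ and
of the moduli, at the two times, of all other cylinders. A crossing of a saddle
connection $\omega$ with an edge $b\in T'$ is given the sign of
$\det(\omega,b)$, where $\omega$ points to the right and $b$ points up. This
does not depend on the chart.

\begin{lemma}\label{L:cross}
If $a\in T$ and $b\in T'$, then all crossings of $a$ with $b$ are positive, and
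\[
i(a,b)\le e^\tau\sqrt{\mult(a)\mult(b)}.
\]
\end{lemma}

\begin{proof}
On $q$, the square $Q=Q(a)$ has some side $s$, and $Q'=Q(b)$ is a rectangle of
width $e^{-\tau}s'$ and height $e^\tau s'$. Develop both from a crossing point,
and let $O=Q\cap Q'$.

The ends of $a$ are not interior to $Q'$. So each end of the chord $a\cap O$
lies on a side of $O$ contained in $\partial Q'$. Likewise each end of $b\cap O$
lies on a side contained in $\partial Q$. No side serves both chords. Such a
side would lie in $\partial Q\cap\partial Q'$ and contain an endpoint of $a$ and
an endpoint of $b$, contrary to genericity. Since the chords cross, $a$ joins
two opposite sides of $O$, both in $\partial Q'$, and $b$ joins the other two,
both in $\partial Q$.

If $a$ joined the horizontal sides, we would have $e^\tau s'\le s\le
e^{-\tau}s'$. So $a$ crosses $O$ from left to right and $b$ crosses it from
bottom to top. The crossing is positive, and $O$ has area $e^{-\tau}ss'$.

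In the universal cover of $S\setminus\Sigma$, different crossings give different
lifts of $Q'$ meeting a fixed lift of $Q$. Almost every point lies in at most
$\mult(b)$ of them. Therefore $i(a,b)e^{-\tau}ss'\le\mult(b)s^2$. Symmetrically,
$i(a,b)e^{-\tau}ss'\le\mult(a)s'^2$. Multiply the two inequalities.
\end{proof}

\begin{lemma}\label{L:step}
Suppose that $j$ independent saddle connections are $2$--isolated on both $q$
and $q_\tau$. Then the normal coordinates of $T'_\cF$ with respect to $T$ are
determined by one of $O(1)$ combinatorial choices, together with $h-j-c$
nonnegative integers of size $\lesssim\Lambda^2e^\tau$.
\end{lemma}

Here the normal coordinates are the numbers $i(a,T'_\cF)$ for $a\in T$, along
with the list of shared edges and the number of ends of $T'_\cF$ in each corner
of $T$. They determine the picture in each triangle, and hence the isotopy class
of $T'_\cF$. The last two items are bounded data.

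\begin{proof}
Let $v(\omega)$ be the signed number of crossings of $\omega$ with $T'_\cF$. By
Lemma~\ref{L:cross}, $v(a)=i(a,T'_\cF)$ for $a\in T$.

Suppose $\omega$ crosses $T$ only $O(1)$ times. Developing the triangles it
meets, we see that $\omega$ and $O(1)$ edges $a_i$ bound a polygon, so
$[\omega]=\sum\pm[a_i]$. An arc of $T'_\cF$ passing through the polygon enters
and leaves with opposite signs, and only $O(1)$ arcs end at its corners. Hence
$v(\omega)=\sum\pm v(a_i)+O(1)$. For the same reason, $v$ satisfies the triangle
relations up to $O(1)$.

We apply this to two families. The isolated saddle connections
$\omega_1,\dots,\omega_j$ cross both $T$ and $T'$ only $O(1)$ times, by
Lemma~\ref{L:ends}. So $v(\omega_i)=O(1)$. For $F\in\cF$, choose a saddle
connection $\omega_F$ inside $F$ that crosses it as nearly parallel to an edge
of $T$ as possible. It crosses $T$ only $O(1)$ times, and $v(\omega_F)=0$.

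Thus $(v(a))_{a\in T}$ solves a linear system whose coefficients and right side
are bounded integers. There are $O(1)$ such systems. The homogeneous system has
solution space
\[
W=\{u\in V:\ [\omega_i](u)=0,\ [\omega_F](u)=0\ \text{ for all } i
\text{ and } F\}.
\]
Let $\xi_F\in V$ be the class that counts signed crossings with the core of $F$.
Then $[\omega_i](\xi_F)=0$, while $[\omega_{F'}](\xi_F)$ is $\pm1$ for $F'=F$
and $0$ otherwise. So $\dim W=h-j-c$.

By the triangle relations, an element of $V$ that vanishes on $T_\cF$ is
determined by its value on one edge crossing each $F$. It is therefore a
combination of the $\xi_F$, and it lies in $W$ only if it is zero. So we can
choose $h-j-c$ edges of $T_\cF$ on which no nonzero element of $W$ vanishes
identically. The values of $v$ on these edges determine the solution. They are
$\lesssim\Lambda^2e^\tau$ by Lemmas~\ref{L:cyl}(2) and~\ref{L:cross}.
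\end{proof}

\section{The main count}

\subsection{Coding a geodesic}\label{S:code}
We treat together a generic \emph{segment} $(q_t)_{0\le t\le\ell}$ and a
\emph{closed} geodesic of length $\ell$. Write $\ell=N\tau$, and sample at the
times $t_k=k\tau$. For a segment $0\le k\le N$. For a closed geodesic
$k\in\mathbb Z$, and all choices are made equivariantly under $\phi$.

Let $T_k$ be a Delaunay triangulation at time $t_k$, and let $\cD_k$ be the set
of cylinders that are deep then. For a cylinder in some $\cD_k$, let $t_F^-$ and
$t_F^+$ be the first and last sample times at which it is deep, and put
$f_F=t_F^+-t_F^-$. For a segment, the members of $\cD_0\cup\cD_N$ are the
\emph{end cylinders}. A closed geodesic has none. Let $f$ be the sum of $f_F$
over the end cylinders.

We give each cylinder a single crossing arc for its whole excursion. It is
$\beta_F=\beta_F(t_F^-)$, except that for an end cylinder in $\cD_0$ we take
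$\beta_F=\beta_F(t_F^+)$. Define the cellulations
\[
U_k=(T_k)_{\cD_k}\cup\{\beta_F:F\in\cD_k\}.
\]
For a closed geodesic, $U_N=\phi U_0$.

Let $c_k$ and $\Lambda_k$ be the numbers $c$ and $\Lambda$ of the previous
section for the step from $t_k$ to $t_{k+1}$. Let $j_k$ be the largest number of
independent saddle connections that are $2$--isolated at both of these times.
A \emph{code} is a finite list of positive integers, and its \emph{size} is
their product.

\begin{proposition}\label{P:code}
A fixed rule, depending only on the stratum, recovers the isotopy class of $U_N$
from that of $U_0$ and a code with $O(N)$ entries and size at most
\[
\exp\Big(\sum_{k=0}^{N-1}(h-j_k)\tau-f
+O\Big(\sum_{k=0}^{N-1}\log\Lambda_k\Big)\Big).
\]
\end{proposition}

\begin{proof}
We pass from $U_k$ to $U_{k+1}$ using a fixed number of entries, padding with
$1$'s if necessary. Put $\cF=\cD_k\cap\cD_{k+1}$. A bounded entry tells which
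edges of $U_k$ are the $\beta_F$, and which of them belong to $\cF$.

\emph{Cylinders that leave.} For $F\in\cD_k\setminus\cF$, record the twist that
takes $\beta_F$ to $\beta_F(t_k)$. It is trivial if $F$ is an end cylinder.
Otherwise, by \eqref{E:twist}, its exponent is
\begin{equation}\label{E:pay}
\lesssim e^{f_F}\sqrt{M_F(t_F^-)M_F(t_F^+)}.
\end{equation}
By Lemma~\ref{L:cyl}(1), $T_k$ crosses $\beta_F(t_k)$ only $O(\Lambda_k)$ times.
Up to twisting, an annulus with given boundary has $O(1)$ triangulations. So one
more entry, of size $O(\Lambda_k)$, gives the edges of $T_k$ that cross $F$.

\emph{Cylinders that stay.} A bounded entry now gives $T_k$ up to twists about
$\cF$. These twists fix $(T_{k+1})_\cF$, so they do not affect its normal
coordinates. By Lemma~\ref{L:step}, we recover $(T_{k+1})_\cF$ from entries
whose product is $\lesssim(\Lambda_k^2e^\tau)^{h-j_k-c_k}$. We keep the arcs
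$\beta_F$ for $F\in\cF$.

\emph{Cylinders that enter.} For $F\in\cD_{k+1}\setminus\cF$, replace the edges
crossing $F$ by $\beta_F=\beta_F(t_{k+1})$. As above, this takes an entry of size
$O(\Lambda_k)$. We have reached $U_{k+1}$.

Now multiply over all steps. The sum of the $f_F$ that occur in \eqref{E:pay} is
$\sum_kc_k\tau-f$; for a closed geodesic this uses periodicity. It cancels the
terms $c_k\tau$ and leaves $-f$. The two moduli in \eqref{E:pay} are at most the
values of $\Lambda$ at the steps where $F$ enters and leaves, and each step is
used in this way $O(1)$ times.
\end{proof}

\subsection{Choosing the step}

\begin{lemma}\label{L:scale}
For $0<\eta<1/2$ there is $\tau_\eta$ with the following property. For each
segment or closed geodesic we can choose $N\le2\eta^3\ell+1$ so that
$\tau\le\tau_\eta$ and $\sum_{k=0}^{N-1}\log\Lambda_k\lesssim\eta\ell+\tau_\eta$.
\end{lemma}

\begin{proof}
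Let $l_F$ be the length of $I_F\cap[0,\ell]$. Since $O(1)$ cylinders are deep at
any time, $\sum l_F\lesssim\ell$. A cylinder affects $\Lambda_k$ only at the
steps where it enters or leaves. There $\log(M_F/M_0)\le2\min(l_F,\tau)$,
because $\log M_F$ is $2$--Lipschitz. Hence
\begin{equation}\label{E:loss}
\sum_k\log\Lambda_k\lesssim N+\sum_F\min(l_F,\tau),
\end{equation}
where $F$ runs over the $O(N)$ cylinders in $\cD_0\cup\dots\cup\cD_N$.

Put $p=\lceil1/\eta\rceil$ and $\tau_\eta=\eta^{-3p}$. If $\ell\le\tau_\eta$,
take $N=1$. Otherwise, for $i=1,\dots,p$ choose
$\tau_i\in[\eta^{-3i}/2,\eta^{-3i}]$ with $\ell/\tau_i$ an integer. The $p$
ranges $(\eta\tau_i,\tau_i/\eta)$ are disjoint. So for some $i$ the lengths
$l_F$ in the $i$th range have sum $\lesssim\eta\ell$. Take $\tau=\tau_i$. In
\eqref{E:loss}, the cylinders with $l_F\le\eta\tau$ contribute
$O(N\eta\tau)=O(\eta\ell)$. Those with $l_F\ge\tau/\eta$ contribute at most
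$\eta\sum l_F$. The rest contribute $O(\eta\ell)$ by the choice of $i$.
\end{proof}

\begin{theorem}\label{T:count}
For every $\delta>0$ there are $K$, $C_\delta$, and a choice of step
$\tau\le C_\delta$ for each segment and closed geodesic, such that the following
holds for all $R$ and all $L\le hR$. The segments, or the closed geodesics, with
\[
\ell\le R\qquad\text{and}\qquad\int_0^\ell\big(h-\rk_K(q_t)\big)\,dt-f\le L
\]
give at most $C_\delta e^{L+\delta R}$ homeomorphism types of pairs $(U_0,U_N)$.
In particular, there are at most $C_\delta e^{L+\delta R}$ such closed
geodesics.
\end{theorem}

\begin{proof}
Take $\eta$ small, choose the steps by Lemma~\ref{L:scale}, and put
$K=2e^{2\tau_\eta}$. Then $j_k\ge\rk_K(q_t)$ for every $t\in[t_k,t_{k+1}]$. By
Proposition~\ref{P:code}, the code has at most $m=O(\eta^3R+1)$ entries and size
at most $s=\exp(L+O(\eta R+\tau_\eta))$. By Rankin's trick, the number of such
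codes is at most
\[
\sum_{i\le m}\ \sum_{n_1,\dots,n_i\ge1}
\Big(\frac s{n_1\cdots n_i}\Big)^{1+\eta}
\le(m+1)\,s^{1+\eta}\,(2/\eta)^m .
\]
This is at most $C_\delta e^{L+\delta R}$ once $\eta$ is a small enough multiple
of $\delta$. Up to homeomorphism there are $O(1)$ choices for $U_0$, which
proves the first claim. For a closed geodesic, the type of $(U_0,\phi U_0)$
determines the conjugacy class of $\phi$ up to $O(1)$ choices.
\end{proof}

\section{Geodesics in the thin part}

\subsection{Closed geodesics}

\begin{proof}[Proof of Theorems~\ref{T:compact} and~\ref{T:j}]
Take $K$ from Theorem~\ref{T:count} for $\delta/2$, and then $\epsilon$ and
$\cK$ from Lemma~\ref{L:isolated}. We have $\rk_K\ge j$ at
$(j,\epsilon)$--thin points, and $\rk_K\ge1$ outside $\cK$. Apply
Theorem~\ref{T:count} with $L=(h-j\theta)R$, or with $L=(h-\theta)R$. For large
$R$ the constant $C_{\delta/2}$ is less than $e^{\delta R/2}$.
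\end{proof}

\subsection{Lattice points}\label{S:lattice}
It remains to compare cellulations with points of Teichm\"uller space. In this
subsection curves and isotopies are taken relative to $P$, and \emph{near} means
within distance $r_0+1$. Extremal lengths at nearby points are comparable. We
take $M_0$ so large that the core of a deep cylinder on a surface near $X$
belongs to $\cS_X$. Put $m_X(\alpha)=\max(1,1/\Ext_X(\alpha))$. Two standard
facts are needed.

\begin{enumerate}
\item[(a)] The multicurve $\cS_X$ extends to a family of $O(1)$ curves of
extremal length $O(1)$ that fill every component of $S\setminus\cS_X$ other than
a pair of pants. Each $\alpha\in\cS_X$ is crossed by a curve $\alpha^\perp$ that
misses the rest of $\cS_X$ and has $\Ext_X(\alpha^\perp)\lesssim m_X(\alpha)$.
See \cite{Mi2}.
\item[(b)] Along a geodesic, $m_{X_t}(\alpha)$ is comparable to
$1+M_\alpha(t)+\log^+(d_t/|\alpha|_t)$. Here $M_\alpha$ is the modulus of the
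cylinder of $\alpha$, or $0$ if there is none, and $d_t$ is the larger width of
the two maximal expanding annuli of $\alpha$. See \cite[\S4]{Mi1} and
\cite[\S3]{Ra}.
\end{enumerate}
The last term in (b) is $2$--Lipschitz in $t$, so
\begin{equation}\label{E:slow}
m_{X_s}(\alpha)\lesssim M_\alpha(s)+m_{X_t}(\alpha)+|t-s|.
\end{equation}

For generic $q$, let $U(q)$ be the cellulation made of the Delaunay edges that
cross no deep cylinder and the shortest arcs $\beta_F(0)$ in the deep cylinders.

\begin{lemma}\label{L:ext}
If $q$ lies over $X$, every simple closed curve $\gamma$ has a representative
that crosses $U(q)$ at most $O(1+\Ext_X(\gamma))$ times.
\end{lemma}

\begin{proof}
Let $r(p)$ be the radius of the largest embedded Euclidean disc in
$S\setminus\Sigma$ centered at $p$. This function is $1$--Lipschitz.

First, with $r=r(p)$, the disc $B(p,r/2)$ meets $U(q)$ in $O(1)$ strands. For
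each strand of a Delaunay edge $a$, a different lift of $Q(a)$ covers a square
of side $r/4$ in $B(p,r)$, and $\mult(a)=O(1)$ by Lemma~\ref{L:cyl}(2). An arc
$\beta_F(0)$ is nearly perpendicular to the core of $F$. If it meets $B(p,r/2)$
at $z$, then $r(z)\ge r/2$. So $w\ge r$, and $B(z,r/4)$ lies in $F$ and meets
only one strand of the arc.

Second, a conformal embedding $\psi$ of the unit disc in $X\setminus\Sigma$ with
$\psi(0)=p$ has $|\psi'(0)|\lesssim r(p)$ in the flat metric. Indeed, some path
from $p$ of length at most $2r(p)$ ends in $\Sigma$ or is an essential loop, and
so leaves the image of $\psi$. It meets the images of all circles $|z|=\rho$
with $1/2<\rho<1$. These have length at least $\pi|\psi'(0)|$ by subharmonicity,
and they form a family of extremal length $2\pi/\log2$. Now apply
Lemma~\ref{L:area}.

Finally, $X\setminus P$ contains a conformal copy of a Euclidean annulus with
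core $\gamma$, height at least $1/2$ and circumference
$\max(1,\Ext_X(\gamma))$. Choose a core circle at distance $\gtrsim1$ from its
boundary and from the zeros of $q$. By the second step, this circle has length
$O(1+\Ext_X(\gamma))$ in the flat metric divided by $r(\cdot)$. Cut it into that
many arcs, each in a disc $B(p,r(p)/2)$, straighten them, and use the first
step.
\end{proof}

\begin{lemma}\label{L:marking}
For each $X$ there are $O(1)$ cellulations $U^*$ with the following property. If
$q$ is generic and lies near $X$, then $U(q)$ is isotopic to some $DU^*$, where
$D=\prod_{\alpha\in\cS_X}D_\alpha^{n_\alpha}$ and
$|n_\alpha|\lesssim m_X(\alpha)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:ext}, the family in (a) crosses $U(q)$ only $O(1)$ times. So the
family and $U(q)$ together have $O(1)$ homeomorphism types. The multitwists
about $\cS_X$ have bounded index among the mapping classes that preserve each
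curve of the family. Hence the $U(q)$ fall into $O(1)$ orbits under multitwists.
Choose one $U^*=U(q^*)$ in each orbit.

If $U(q)=DU^*$, then both $\alpha^\perp$ and $D_\alpha^{-n_\alpha}\alpha^\perp$
cross $U^*$ only $O(m_X(\alpha))$ times. The simple closed curves that run
$O(1)$ times along the edges of $U^*$ fill $S\setminus P$, so one of them, say
$\gamma$, crosses $\alpha$. By \cite[Proposition 3.4]{FM},
\[
|n_\alpha|\le i(D_\alpha^{-n_\alpha}\alpha^\perp,\gamma)
+i(\alpha^\perp,\gamma)\lesssim m_X(\alpha).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lattice}]
Take $K$ from Theorem~\ref{T:count}, and choose $\epsilon$ so that all elements
of $\Omega_q(\epsilon)$ are $2K$--isolated. Let $Z=\mathfrak gY$ be a point to
be counted. Its segment has length $\ell\le R+2r_0$. After a small rotation of
$q_0$, the segment is generic, its ends are near $X$ and $Z$, and
$\int\rk_K(q_t)\,dt\ge j\theta\ell$.

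For $\alpha\in\cS_X\cup\cS_Z$, let $f_\alpha=f_F$ if $\alpha$ is the core of an
end cylinder $F$, and $f_\alpha=0$ otherwise. Then $\sum f_\alpha=f$. Put
\[
b_\alpha=C_\delta(1+R)\,e^{f_\alpha}\sqrt{m_X(\alpha)m_Z(\alpha)}.
\]
For an end cylinder, $M_F(t_F^-)\lesssim m_X(\alpha)$ if $t_F^-=0$, and
$M_F(t_F^-)\le M_0e^{2\tau}$ otherwise. The same holds for $t_F^+$ and $Z$. So
by \eqref{E:twist}, $M_F\le b_\alpha$ on $[t_F^-,t_F^+]$, and the twists about
$\alpha$ that take $U(q_0)$ to $U_0$ and $U(q_\ell)$ to $U_N$ have exponents at
most $b_\alpha$. By \eqref{E:slow},
\[
m_X(\alpha)+m_Z(\alpha)\lesssim M_\alpha(0)+M_\alpha(\ell)+\ell
+\min(m_X(\alpha),m_Z(\alpha))\lesssim b_\alpha .
\]
Lemma~\ref{L:marking}, applied to $X$ and to $Y$, now gives
\[
U_0=DU^*,\qquad U_N=\mathfrak gD'U^{**}.
\]
Here $U^*$ and $U^{**}$ come from lists of length $O(1)$, and $D$ and $D'$ are
multitwists about $\cS_X$ and $\cS_Y$. The exponent of $\alpha$ in $D$, and that
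of $\mathfrak g^{-1}\alpha$ in $D'$, are $O(b_\alpha)$.

The class $\psi=D^{-1}\mathfrak gD'$ makes $(U^*,\psi U^{**})$ homeomorphic to
$(U_0,U_N)$. So the type of this pair determines $\psi$ up to $O(1)$ choices.
Write
\[
\mathfrak g=D\cdot(\psi D'^{-1}\psi^{-1})\cdot\psi .
\]
The first two factors are multitwists about $\cS_X$ and $\psi\cS_Y$. For a curve
common to both, only the sum of the two exponents matters. Also, $D$ carries
$\cS_X\cup\psi\cS_Y$ bijectively to $\cS_X\cup\cS_Z$. Thus $\mathfrak g$ is
determined by $\psi$ and by one integer of size $O(b_\alpha)$ for each
$\alpha\in\cS_X\cup\cS_Z$.

Sort the segments by the integer parts of the $f_\alpha$, indexed by $\cS_X$ and
$\cS_Y$. There are $(1+R)^{O(1)}$ classes. In each class, Theorem~\ref{T:count}
allows at most $C_\delta e^{(h-j\theta+\delta)R-f}$ choices of $\psi$. For each
$\psi$ there are at most $C_\delta(1+R)^{O(1)}e^fG(X)G(Y)$ choices of the
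integers. Multiplying, we get the theorem with $2\delta$ in place of $\delta$,
for all $R$ that are large in terms of $\delta$.
\end{proof}

\section{The closing lemma and the proof of Theorem~\ref{T:asymp}}
\label{S:closing}

Let $\nu_R$ be the sum, over all closed geodesics $\gamma$, of
$\lfloor R/\ell(\gamma)\rfloor$ times arclength on $\gamma$.

\begin{proposition}\label{P:equi}
As $R\to\infty$, $he^{-hR}\nu_R\to\mu$ against continuous functions of compact
support.
\end{proposition}

Write $\cC=\tilde\cC/\Gamma$, where $\tilde\cC$ is a component of the space of
differentials marked by $(S,\Sigma)$ and $\Gamma$ is its stabilizer in the
mapping class group. We lift measures to $\tilde\cC$, keeping their names, by
declaring the integral of a function $u$ upstairs to be that of
$\sum_{\phi\in\Gamma}u\circ\phi$ downstairs. Then $\nu_R$ is the sum of
arclength on the axes of all $\phi\in\Gamma$ that translate a flow line forward
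by an amount $\ell(\phi)\le R$. With this convention orbifold points need no
separate treatment.

\subsection{Returns to a cross section}
Fix $q^0=(x_0,y_0)\in\tilde\cC$, and write $\|\cdot\|$ for its norm. From now on
constants may depend on $q^0$, and $o(1)$ refers to $r\to0$. Put
\[
B^u_r=\{u:\langle u,y_0\rangle=1,\ \|u-x_0\|\le r\},\qquad
B^s_r=\{s:\langle x_0,s\rangle=1,\ \|s-y_0\|\le r\}.
\]
The points near $q^0$ with periods $(u,s/\langle u,s\rangle)$ form a cross
section $\Delta_r$, which we identify with $B^u_r\times B^s_r$. A flow line
meets it at most once, since the flow only rescales $x$ and $y$. We have
$d\mu=d\bar\mu\,dt$, where $\bar\mu$ has a continuous positive density on
$\Delta_r$.

For $E\subset\Delta_r$, let $E_\phi$ be the set of $q\in E$ that flow into
$\phi E$ at some time $t_\phi(q)>0$. If $\bar\mu(E)>0$, then as $R\to\infty$
\begin{equation}\label{E:mix}
\sum_{\phi\in\Gamma}\int_{E_\phi\cap\{t_\phi\le R\}}e^{ht_\phi}\,d\bar\mu
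\ \sim\ \bar\mu(E)^2\,\frac{e^{hR}}h .
\end{equation}
To see this, put $B=g_{[0,\rho]}E$. By Theorem~\ref{T:mix},
$\sum_\phi\mu(B\cap g_{-t}\phi B)\to\rho^2\bar\mu(E)^2$. Multiply by $e^{ht}$,
integrate over $0\le t\le R$, and then let $\rho\to0$.

Given $\eta$ and $t_0$, call $q=(x,y)$ \emph{good} if, at $t=t_0$, each function
in \eqref{E:mono} is less than $\eta\|v\|_q$ for all nonzero $v$ in the
corresponding hyperplane of Theorem~\ref{T:hyp}. This is an open condition. For
fixed $\eta$, almost every flow line consists of points that are good for all
large $t_0$.

\begin{lemma}[Closing lemma]\label{L:close}
Suppose that $g_tq=\phi q'$, with $q,q'\in\Delta_r$ and $t>0$. Let $A$ be the
action of $\phi$ on $V$. Let $\Phi^u$ and $\Phi^s$ be the projective maps that
$A$ and $A^{-1}$ induce on the affine hyperplanes containing $B^u_r$ and
$B^s_r$.
\begin{enumerate}
\item The sets $\Phi^u(B^u_r)$ and $\Phi^s(B^s_r)$ lie within $O(r)$ of the
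$u$--coordinate of $q$ and the $s$--coordinate of $q'$, respectively. They lie
within $O(\eta r)$ of them if $q$ and $q'$ are good and $t\ge t_0$.
\item For $(u,s)\in\Delta_r$, the point $(\Phi^uu,s)$ flows to
$\phi(u,\Phi^ss)$ in time $t+o(1)$. These points form a set of
$\bar\mu$--measure $(1+o(1))e^{-ht}\bar\mu(\Delta_r)$.
\item Call $\phi$ \emph{full} if $\Phi^u$ maps $B^u_r$ into itself and $\Phi^s$
maps $B^s_r$ into itself. In that case the set in (2) is $(\Delta_r)_\phi$, and
$\phi$ has an axis through $\Delta_r$ with $\ell(\phi)=t+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=(x,y)$ and $q'=(x',y')$. With a suitable sign of $A$, we have
$e^{-t}Ax'=x$ and $e^{-t}A^{-1}y=y'$. For $u\in B^u_r$ write $u=\lambda x'+v$
with $\langle v,y'\rangle=0$. Then $\lambda=1+O(r)$ and $\|v\|=O(r)$. Moreover
\[
e^{-t}Au=\lambda x+e^{-t}Av,\qquad
\|e^{-t}Av\|_q=e^{-t}\|v\|_{g_{-t}q'} .
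\]
By \eqref{E:mono} the last quantity is $O(r)$, and it is $O(\eta r)$ in the good
case. This proves (1) for $\Phi^u$. The argument for $\Phi^s$ is symmetric.

The same formula gives $\langle Au,y_0\rangle=(1+o(1))e^t$. Flow $(\Phi^uu,s)$
for time $\log\langle Au,y_0\rangle$. The result has the same periods as
$\phi(u,\Phi^ss)$. The two points depend continuously on $(u,s)$, and they agree
for the pair coming from $q'$ and $q$. Since periods are local coordinates, they
agree everywhere. As $A$ preserves a lattice, $\det A=\pm1$, and so the Jacobian
of $\Phi^u$ is $\langle Au,y_0\rangle^{-h}$. This proves (2).

Comparing periods shows that $(\Delta_r)_\phi$ is always contained in the set in
(2). If $\phi$ is full, the reverse inclusion is (2) itself. In that case
$\Phi^u$ and $\Phi^s$ have fixed points by Brouwer's theorem, and by (2) these
give a point on an axis.
\end{proof}

\subsection{Counting}

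\begin{proof}[Proof of Proposition~\ref{P:equi}]
Let $n_R(E)$ be the number of $\phi$ with $\ell(\phi)\le R$ whose axis meets
$E$. Then $\nu_R(g_{(0,\rho)}E)=\rho\,n_R(E)$.

Each $\phi$ counted by $n_R(\Delta_r)$ satisfies Lemma~\ref{L:close} with
$q=q'$. By (1) and (2), it contributes $\gtrsim\bar\mu(\Delta_r)$ to
\eqref{E:mix} for $E=\Delta_{Cr}$ and time $R+1$, where $C$ is a suitable
constant. So $n_R(\Delta_r)\lesssim\bar\mu(\Delta_r)e^{hR}$ for large $R$. This
holds at every $q^0$ and for every small $r$. Hence the measures
$he^{-hR}\nu_R$ are locally bounded, and any limit of them has finite upper
density with respect to $\mu$ at every point. The limit is thus absolutely
continuous. It is invariant, so by ergodicity it equals $\kappa\mu$ for some
constant $\kappa$. We must show that $\kappa=1$.

Fix $q^0$ and small $r$ and $\eta$. Let $\cG$ be the set of good points in the
interior of $\Delta_{(1-C\eta)r}$, where $C$ is the constant in
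Lemma~\ref{L:close}(1). For large $t_0$ we have
$\bar\mu(\cG)\ge(1-O(\eta))\bar\mu(\Delta_r)$. Every $\phi$ with
$\cG_\phi\ne\emptyset$ is full, apart from finitely many that have a return time
less than $t_0$. A full $\phi$ has an axis through $\Delta_r$, and the integral
of $e^{ht_\phi}$ over $(\Delta_r)_\phi$ is $(1+o(1))\bar\mu(\Delta_r)$. So
\eqref{E:mix}, applied first to $\Delta_r$ and then to $\cG$, gives for large $R$
\[
he^{-hR}n_R(\cG)\le(1+o(1))\,\bar\mu(\Delta_r),\qquad
he^{-hR}n_R(\Delta_r)\ge(1-o(1))\,\frac{\bar\mu(\cG)^2}{\bar\mu(\Delta_r)} .
\]
Since $\cG$ is open and $\Delta_r$ is compact, these inequalities pass to the
limit, with $\kappa\bar\mu(\cG)$ and $\kappa\bar\mu(\Delta_r)$ on the left.
Letting $r$ and $\eta$ tend to $0$ gives $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:asymp}]
Fix $0<\theta<1$, and take $\cK$ from Theorem~\ref{T:compact} with
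$\delta=\theta/2$. The closed geodesics that spend a fraction $\theta$ or more
of their time outside $\cK$ contribute at most $Re^{(h-\theta/2)R}$ to the total
mass $|\nu_R|$. The others contribute at most $\nu_R(\cK)/(1-\theta)$. Since
$\theta$ is arbitrary, Proposition~\ref{P:equi} gives $|\nu_R|\sim e^{hR}/h$.

A closed geodesic of length $\ell\le R$ has mass between $\max(\ell,R/2)$ and
$R$. Therefore
\[
\frac{|\nu_R|}R\le N(\cC,R)\le\frac{|\nu_R|}{(1-\theta)R}
+\frac{2\,|\nu_{(1-\theta)R}|}{(1-\theta)R}.
\]
The last term is exponentially smaller than $e^{hR}$. Let $R\to\infty$, and then
let $\theta\to0$.
\end{proof}

\begin{thebibliography}{BDGGS}

\bibitem[Ag]{Ag} I.~Agol, \emph{Ideal triangulations of pseudo-Anosov mapping
tori}, Contemp. Math. 560 (2011).

\bibitem[AGY]{AGY} A.~Avila, S.~Gou\"ezel and J.-C.~Yoccoz, \emph{Exponential
mixing for the Teichm\"uller flow}, Publ. Math. IH\'ES 104 (2006).

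\bibitem[BDGGS]{BDGGS} M.~Bell, V.~Delecroix, V.~Gadre, R.~Guti\'errez-Romo and
S.~Schleimer, \emph{Coding Teichm\"uller flow using veering triangulations},
arXiv:1909.00890.

\bibitem[Bu]{Bu} A.~Bufetov, \emph{Logarithmic asymptotics for the number of
periodic orbits of the Teichm\"uller flow on Veech's space of zippered
rectangles}, Mosc. Math. J. 9 (2009).

\bibitem[EM]{EM} A.~Eskin and M.~Mirzakhani, \emph{Counting closed geodesics in
moduli space}, J. Mod. Dyn. 5 (2011).

\bibitem[EMR]{EMR} A.~Eskin, M.~Mirzakhani and K.~Rafi, \emph{Counting closed
geodesics in strata}, Invent. Math. 215 (2019); arXiv:1206.5574.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class
groups}, Princeton University Press, 2012.

\bibitem[Fo]{Fo} G.~Forni, \emph{Deviation of ergodic averages for
area-preserving flows on surfaces of higher genus}, Ann. of Math. 155 (2002).

\bibitem[Fr]{Fr} I.~Frankel, \emph{A comparison of period coordinates and
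Teichm\"uller distance}, arXiv:1712.00140.

\bibitem[Gu]{Gu} F.~Gu\'eritaud, \emph{Veering triangulations and
Cannon--Thurston maps}, J. Topol. 9 (2016).

\bibitem[H1]{H1} U.~Hamenst\"adt, \emph{Bowen's construction for the
Teichm\"uller flow}, J. Mod. Dyn. 7 (2013).

\bibitem[H2]{H2} U.~Hamenst\"adt, \emph{Periodic orbits in the thin part of
strata}, arXiv:2312.11656.

\bibitem[Mar]{Mar} G.~Margulis, \emph{On some aspects of the theory of Anosov
systems}, Springer, 2004.

\bibitem[Mas]{Mas} H.~Masur, \emph{Interval exchange transformations and
measured foliations}, Ann. of Math. 115 (1982).

\bibitem[MS]{MS} H.~Masur and J.~Smillie, \emph{Hausdorff dimension of sets of
nonergodic measured foliations}, Ann. of Math. 134 (1991).

\bibitem[Mi1]{Mi1} Y.~Minsky, \emph{Harmonic maps, length, and energy in
Teichm\"uller space}, J. Differential Geom. 35 (1992).

\bibitem[Mi2]{Mi2} Y.~Minsky, \emph{Extremal length estimates and product
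regions in Teichm\"uller space}, Duke Math. J. 83 (1996).

\bibitem[MT]{MT} Y.~Minsky and S.~Taylor, \emph{Fibered faces, veering
triangulations, and the arc complex}, Geom. Funct. Anal. 27 (2017).

\bibitem[Ra]{Ra} K.~Rafi, \emph{Hyperbolicity in Teichm\"uller space}, Geom.
Topol. 18 (2014).

\bibitem[Ve]{Ve} W.~Veech, \emph{The Teichm\"uller geodesic flow}, Ann. of Math.
124 (1986).

\end{thebibliography}

\end{document}
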